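\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pc}{P_{\mathrm{cum}}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Degree exponents of transition networks built from strange attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A time series defines a network whose nodes are the boxes of a grid and whose
links are the observed jumps. Budroni, Baronchelli and Pastor-Satorras related
the degree exponent $\gamma$ of this network to the multifractal dimensions of
the signal, under scaling assumptions that fail when one coordinate of a
planar attractor is recorded. Here we prove degree laws without those
assumptions. For a generic scalar observable of any hyperbolic attractor on a
surface, with dimension $1<D<3/2$, the network of a long series is scale-free
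with $\gamma=(7-4D)/(3-2D)$. With $N$ nodes, its mean degree grows as
$N^{D-1}$ and its cut-off as $N^{1/2}$. The tail is exponential at $D=3/2$, and
there are no hubs for $D>3/2$. When the whole state is recorded, we obtain
$\gamma$ from the Jacobian of the map, in any dimension. These results correct
the proposed exponent relation and disprove the conjecture that multifractal
signals of full dimension give scale-free networks.
\end{abstract}

\maketitle

\section{Introduction}

Networks have become a common way to summarize complex data, and nonlinear time
series are one of their established applications \cite{review}. Several
constructions are in use. Visibility graphs link the data points that can see
each other \cite{lacasa}. Recurrence networks link states that are close in
phase space, and their power-law degree distributions have been traced to
singularities of the invariant density \cite{zou}. Transition networks divide
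the range of the signal into cells and link the cells visited at consecutive
times \cite{nicolis}.

Degree exponents of transition networks are known in a few cases. Iba
\cite{iba} and Li \textit{et al.} \cite{li} derived the cumulative in-degree law
$k^{-2}$ for the rounded logistic map, and Iba observed similar laws
numerically in other maps. Xie and Zhou \cite{xie} recently proved a degree law
with exponent $2$ for independent symbols with regularly varying
probabilities. For multifractal signals, Budroni, Baronchelli and
Pastor-Satorras \cite{bbp} assumed that the probability of visiting a box is a
fixed function of its degree, up to a prefactor. When this function is
$k^\delta$, they obtained $P(k)\sim k^{-\gamma}$ with
\begin{equation}\label{bbp}
\frac{\gamma-1}{\delta}=\frac{D_0}{D_0-D_\infty},\qquad
k_c\sim N^{(1-D_\infty/D_0)/\delta}\sim N^{1/(\gamma-1)},
\end{equation}
where $D_q$ are the generalized dimensions, $N$ is the number of nodes and
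$k_c$ is the largest degree. They also conjectured that multifractal signals
are scale-free in general when $D_0$ equals the dimension $d$ of the embedding
space. Their assumptions broke down for one coordinate of the H\'enon map: the
mean degree grew with $N$, and the measured cut-off exponent was $0.54$ instead
of the predicted $0.25$. Yet recording one variable of a larger system is the
usual situation in an experiment.

Here we solve this problem for hyperbolic attractors on surfaces. To our
knowledge, this gives the first proved degree exponent for the transition
network of a strange attractor of non-integer dimension. The mechanism is that
the observable folds a Cantor set of unstable curves onto the line. Such folds
have been studied for other purposes. Ruelle \cite{ruelle} analyzed them
heuristically in linear response theory, where he identified the superposition
of inverse square roots used below and the threshold $1/2$ for the stable
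dimension. Meibohm \textit{et al.} \cite{meibohm} studied their effect on
particle clustering, and Chernov and Korepanov \cite{chernov} treated
projections without folds. What we add is the link with degrees, matching upper
and lower bounds on the whole tail, and a proof that the law holds for an open
and dense set of observables.

Sections~\ref{signals} and~\ref{mapping} define the signals and the networks.
Section~\ref{topology} contains the theorems and their proofs.
Section~\ref{examples} applies them to a solvable model and to the maps
simulated in Ref.~\cite{bbp}, and Sec.~\ref{discussion} discusses their limits.

\section{Multifractal time signals}\label{signals}

Let $T$ map a compact metric space $\Lambda$ onto itself, and let
$z_{t+1}=T(z_t)$ be an orbit in $\Lambda$. The signal is $h(z_t)$, where
$h:\Lambda\to\mathbb R^d$ is the observable. We write
\begin{equation}
h_0=h,\qquad h_1=h\circ T,\qquad \Phi=(h_0,h_1),
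\end{equation}
and assume that $h_0$ and $h_1$ have Lipschitz constant $L\ge1$ in the maximum
norm. If $T$ is only piecewise smooth, we cut $\Lambda$ along the
discontinuities and treat the pieces as separate components.

Divide $\mathbb R^d$ into half-open cubes $B_i$ of side $\eps$ and center $y_i$.
The generalized dimensions of a measure $\mu$ on $\mathbb R^d$ are \cite{halsey}
\begin{equation}
D_q(\mu)=\lim_{\eps\to0}\frac{\ln\sum_i\mu(B_i)^q}{(q-1)\ln\eps},\qquad
D_\infty(\mu)=\lim_{\eps\to0}\frac{\ln\max_i\mu(B_i)}{\ln\eps}.
\end{equation}
Without an argument, $D_q$ refers to the natural measure, which gives each box
its frequency of visits $p_i$.

Throughout, $\eps$ is small, and $c$ and $C$ are positive constants that may
change from line to line. They may depend on $T$ and $h$, but not on $\eps$, the
box or the orbit. We write $A\asymp B$ for $cB\le A\le CB$, and $|E|$ for the
Lebesgue measure of $E$.

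A measure $m$ on $\Lambda$ is (Ahlfors) \emph{regular of dimension $D$} if every
ball of radius $r\le\operatorname{diam}\Lambda$ centered in $\Lambda$ has mass
$\asymp r^D$. In that case $m$ is comparable to the $D$-dimensional Hausdorff
measure, and a maximal $r$-separated subset of $\Lambda$ has $\asymp r^{-D}$
points \cite{mattila}. We define the \emph{geometric measure} of the signal by
\begin{equation}
\rho(B)=m(h_0^{-1}B)+m(h_1^{-1}B).
\end{equation}
It does not depend on how often the orbit visits each part of $\Lambda$. It can
nevertheless be multifractal, because $h_0$ and $h_1$ may fold the attractor.

\section{Network mapping}\label{mapping}

We use the network of Ref.~\cite{bbp}. Its $N$ nodes are the boxes visited by
$h(z_1),\dots,h(z_n)$, with $n\le\infty$. There is a transition $i\to j$ if
$\Phi(z)\in B_i\times B_j$ for some $z$ in the sample $S=\{z_t:t<n\}$. The degree
$k_i$ is the number of distinct $j$ with $i\to j$ or $j\to i$. We write
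$\av{k}$ for the mean degree, $k_c$ for the largest one, and $\Pc(k)$ for the
fraction of nodes of degree at least $k$.

We assume that the series is long enough to resolve the attractor:
\begin{equation}\label{dense}
\text{every point of $\Lambda$ lies within $\eps/(4L)$ of a point of $S$.}
\end{equation}
Any dense orbit satisfies this for $n$ large enough, depending on $\eps$. In
particular, our results cover the limit $n\to\infty$ on which
Eq.~(\ref{bbp}) is based.

\section{Relating topology with multifractality}\label{topology}

We first replace the assumed relation between degree and natural measure by a
proved relation between degree and geometric measure. Let $B_i^+$ be the union
of $B_i$ and its $3^d-1$ adjacent boxes, and let $B_i^-$ be the cube of side
$\eps/3$ centered at $y_i$. Call a Borel set $U\subset\Lambda$ \emph{faithful} if
$\Phi$ is bi-Lipschitz on it. Let $\rho_U$ be defined like $\rho$, with $m$
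restricted to $U$.

\begin{theorem}\label{thm1}
Let $m$ be regular of dimension $D$. For each faithful set $U$ and all boxes,
\begin{equation}\label{sandwich}
c\,\eps^{-D}\rho_U(B_i^-)\le k_i\le C\,\eps^{-D}\rho(B_i^+).
\end{equation}
The upper bound does not require a faithful set. If finitely many faithful sets
cover $\Lambda$, then for each $q>0$
\begin{equation}\label{moments}
\sum_i k_i^q\asymp\eps^{-qD}\sum_i\rho(B_i)^q .
\end{equation}
\end{theorem}

\begin{proof}
For each transition $i\to j$, pick a sample point that realizes it. The open
ball of radius $\eps/L$ around this point has mass at least $c\eps^D$ and lies in
$h_0^{-1}B_i^+$. If $z$ belongs to the ball, then $h_1(z)\in B_j^+$, so no point
belongs to more than $3^d$ of the balls. The number of transitions out of $i$ is
therefore at most $C\eps^{-D}m(h_0^{-1}B_i^+)$. Exchanging $h_0$ and $h_1$ bounds
the transitions into $i$.

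Conversely, let $z\in U$ with $h_1(z)\in B_i^-$. By Eq.~(\ref{dense}), some
$z'\in S$ has $\Phi(z')$ within $\eps/4$ of $\Phi(z)$. Since $1/6+1/4<1/2$, we have
$h_1(z')\in B_i$. Hence $h_0(z)\in B_j^+$ for some $j$ with $j\to i$. It follows
that $U\cap h_1^{-1}B_i^-$ is covered by at most $k_i$ sets of the form
$U\cap\Phi^{-1}(B_j^+\times B_i^-)$. Each has diameter at most $C\eps$, and so mass
at most $C\eps^D$. The same holds with $h_0$ and $h_1$ exchanged, which proves
Eq.~(\ref{sandwich}).

If $B_i^-$ is replaced by $B_i$ in the last argument, then $h_1(z')$ falls in
$B_i^+$. Summing over a faithful cover gives
$\rho(B_i)\le C\eps^D\sum_{B_l\subset B_i^+}k_l$. We raise this inequality and the
upper bound in Eq.~(\ref{sandwich}) to the power $q$ and sum over $i$. Each box
is counted at most $3^d$ times, so Eq.~(\ref{moments}) follows.
\end{proof}

The degree moments thus measure $D_q(\rho)$, which need not equal $D_q$. We now
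compute $\rho$ in two situations.

\subsection{Complete observation}

Suppose that $\Lambda\subset\mathbb R^d$ and that $h$ is the identity. Then
$\Lambda$ itself is faithful.

\begin{theorem}\label{thm2}
(a) If $\Lambda$ is covered by finitely many sets on which $T$ is bi-Lipschitz,
then $k_c\le C$ for all $\eps$ and $n$.

(b) Let Lebesgue measure on $\Lambda$ be regular of dimension $d$. Let $T$ be
$C^1$ near $\Lambda$, and let almost every point have at most $n_0<\infty$
preimages in $\Lambda$. Put $J=|\det T'|$, where $T'$ is the Jacobian matrix, and
suppose that $|\{z\in\Lambda:J(z)\le t\}|\asymp t^\lambda$ for small $t$, with
$\lambda>0$. Then, for all $k\ge1$,
\begin{equation}
\Pc(k)\le Ck^{-1-\lambda},\qquad
\liminf_{\eps\to0}\Pc(k)\ge ck^{-1-\lambda}.
\end{equation}
That is, $\gamma=2+\lambda$.
\end{theorem}

\begin{proof}
(a) Within each set, the image and the preimage of a box have diameter at most
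$C\eps$. They therefore meet a bounded number of boxes.

(b) Here $N\asymp\eps^{-d}$. By the area formula, $\rho$ has density
\[
W(y)=\mathbf 1_\Lambda(y)+\sum_{z\in\Lambda:\,T(z)=y}\frac1{J(z)} .
\]
Let $E_t=\{z\in\Lambda:J(z)\le t\}$. The same formula gives
$|T(E_t)|\le\int_{E_t}J\le n_0|T(E_t)|$. For a small fixed $\theta$,
\[
ct^{1+\lambda}\le\theta t\,(|E_t|-|E_{\theta t}|)\le\int_{E_t}J\le t|E_t|\le Ct^{1+\lambda}.
\]
For large $u$, and up to null sets,
$T(E_{1/u})\subset\{W\ge u\}\subset T(E_{n_0/(u-1)})$. Hence
\begin{equation}\label{Wtail}
|\{W\ge u\}|\asymp u^{-1-\lambda},\qquad \int_{W\ge u}W\le Cu^{-\lambda}.
\end{equation}
If $k_i\ge k$, Theorem~\ref{thm1} gives $\int_{B_i^+}W\ge c_1k\eps^d$ for some
constant $c_1$. The points with $W<u=c_1k/(2\cdot3^d)$ contribute at most
$c_1k\eps^d/2$. Summing over these nodes, we get
$k\,\Pc(k)\le C\int_{W\ge u}W\le Ck^{-\lambda}$ for large $k$.

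For the lower bound, let $i(y)$ label the box that contains $y$. The cube
$B^-_{i(y)}$ lies in a ball around $y$ of comparable volume. Lebesgue's
differentiation theorem and Theorem~\ref{thm1} then give
$\liminf_{\eps\to0}k_{i(y)}\ge cW(y)$ for almost every $y$. By Fatou's lemma,
$\liminf\eps^d\,\#\{i:k_i\ge k\}\ge|\{cW>k\}|$, and Eq.~(\ref{Wtail}) applies.
Bounded values of $k$ are absorbed in the constants.
\end{proof}

For interval maps with finitely many critical points in $\Lambda$, of largest
order $\ell>1$, we get $\gamma=2+1/(\ell-1)$. The case $\ell=2$ agrees with
Refs.~\cite{iba,li}. In any dimension, suppose that $T$ is $C^2$, that $\det T'$
vanishes at an interior point of $\Lambda$, and that its gradient is nonzero on
its zero set. This is the case for Whitney folds and cusps, and it gives
$\lambda=1$ and $\gamma=3$. The control of the density $W$ by the zeros of the
Jacobian is studied for analytic maps in Ref.~\cite{glazer}.

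\subsection{Scalar observation}

Now let $d=1$, and let $\Lambda$ be a transitive hyperbolic attractor of a
$C^\infty$ diffeomorphism of a surface, such as a Plykin attractor. We write its
dimension as $D=1+s$, with $0<s<1$. Call a $C^3$ observable $h$
\emph{admissible} if its gradient does not vanish on $\Lambda$ and its
restriction to each unstable manifold in $\Lambda$ has only nondegenerate
critical points.

\begin{theorem}\label{thm3}
Admissible observables form an open and dense set in the $C^3$ topology. For
each of them, $N\asymp\eps^{-1}$, $\av{k}\asymp\eps^{-s}$, and the following holds.

(a) If $D<3/2$, then $k_c\asymp\eps^{-1/2}$ and, for $1\le\kappa\le c\,\eps^{s-1/2}$,
\begin{equation}\label{main}
\Pc(\kappa\eps^{-s})\asymp\kappa^{-(\gamma-1)},\qquad
\gamma=1+\frac{1-s}{1/2-s}=\frac{7-4D}{3-2D}.
\end{equation}

(b) If $D=3/2$, then $k_c\asymp\eps^{-1/2}\ln(1/\eps)$, and
$ce^{-C\kappa}\le\Pc(\kappa\eps^{-s})\le Ce^{-c\kappa}$ for
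$1\le\kappa\le c\ln(1/\eps)$.

(c) If $D>3/2$, then $k_c\asymp\av{k}$.
\end{theorem}

The range of $\kappa$ in Eq.~(\ref{main}) extends from the scale of the mean
degree to the scale of the cut-off.

The proof uses two standard facts; see Ref.~\cite{shub} and Chap.~4 and
Appendix~1 of Ref.~\cite{palis}. First, $\Lambda$ is a union of unstable
manifolds, or leaves. These are immersed lines, infinite in both directions,
and $T^{-1}$ contracts them exponentially. Second, take smooth coordinates
$(x,w)$ centered at a point of $\Lambda$, with the $x$ axis tangent to its leaf.
The point then has arbitrarily small neighborhoods in $\Lambda$, which we call
\emph{charts}, of the form
\begin{equation}\label{chart}
\{(x,g_\xi(x)):|x|\le r_0,\ \xi\in K\},\qquad g_\xi(0)=\xi,\qquad
|g_\xi(x)-g_{\xi'}(x)|\asymp|\xi-\xi'|.
\end{equation}
Here $K$ is a Cantor set carrying a regular measure $\nu$ of dimension $s$, and
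$g_\xi$ depends continuously on $\xi$ in every $C^r$ norm. For a given $r_0$, $K$
can be replaced by arbitrarily small open and closed neighborhoods of $0$ in $K$.

Let $m$ be the $D$-dimensional Hausdorff measure on $\Lambda$. By
Eq.~(\ref{chart}), $m\asymp dx\,d\nu(\xi)$ in each chart, so $m$ is regular. Since
$T$ is bi-Lipschitz on $\Lambda$, it changes $m$ by bounded factors, and
$\rho(B)\asymp m(h^{-1}B)$.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $h$ be admissible, and let $Z$ be the set of points where its derivative
along the leaf vanishes. In a chart we write $H_\xi(x)=h(x,g_\xi(x))$.

\emph{Step 1: the contribution of one chart.}
In a small chart around a point outside $Z$ we have $|H_\xi'|\ge c$. The image
under $h$ of the measure on this chart has bounded density.

Around a point of $Z$ we have $H_\xi''\ne0$ and $\partial_wh\ne0$. We treat
$H_\xi''<0$, since the other case is its mirror image. Shrinking $r_0$ and then
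$K$, we may assume that $-H_\xi''\asymp1$ and that $H_\xi$ attains its maximum
$v(\xi)$ at a point $x_\xi$ with $|x_\xi|<r_0/2$. Leaves do not cross, so for
$\xi>\xi'$ the difference $H_\xi-H_{\xi'}$ has constant sign and size
$\asymp\xi-\xi'$. The same is then true of the difference of the maxima:
\[
|v(\xi)-v(\xi')|\asymp|\xi-\xi'|.
\]
The image $\sigma$ of $\nu$ under $v$ is therefore regular of dimension $s$ on the
set $V=v(K)$ of fold values.

Next, $|H_\xi'(x)|\asymp|x-x_\xi|\asymp[v(\xi)-H_\xi(x)]^{1/2}$. So the image of $dx$
under $H_\xi$ has density at most $C[v(\xi)-y]^{-1/2}$ for $y<v(\xi)$. The density
is at least $c[v(\xi)-y]^{-1/2}$ for $0<v(\xi)-y\le u_0$, with $u_0>0$ independent
of $\xi$. Shrink $K$ so that $\operatorname{diam}V\le u_0/2$. The density contributed
by this \emph{fold chart} is then at most a constant times
\begin{equation}\label{abel}
\int_{v>y}(v-y)^{-1/2}\,d\sigma(v),
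\end{equation}
and it is comparable to this integral for $y\ge\min V-u_0/2$.

\emph{Step 2: some fold chart has a faithful preimage.}
Let $H(t)$, $t\in\mathbb R$, be the value of $h$ along a leaf parametrized by arc
length. The function $H$ and its first three derivatives are bounded, and
$|H'|+|H''|\ge c$ by compactness, uniformly over the leaves. The zeros of $H'$ are
therefore separated by a fixed distance. There are infinitely many of them.
Otherwise $H$ would be eventually monotone and would converge, and the bounds
on its derivatives would force $H'\to0$ and $H''\to0$.

Take two points of $Z$ on one leaf. Their backward iterates come arbitrarily
close along a leaf, so they cannot both stay in $Z$. Hence there is a point
$z_*\notin Z$ with $T(z_*)\in Z$. At $z_*$, the differential of $h_1$ is nonzero
and vanishes along the leaf, while that of $h_0$ does not vanish along the
leaf. Thus $\Phi$ is a local diffeomorphism at $z_*$. The preimage $U$ of a small
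fold chart around $T(z_*)$ is faithful, and $\rho_U$ dominates a constant times
the contribution of that chart.

\emph{Step 3: upper bounds.}
Cover $\Lambda$ by finitely many of the charts of Step 1. In this step, $V$ is the
union of their sets of fold values and $\sigma$ is the sum of their measures.
Integrating the densities over $B_i^+$ gives
\begin{equation}\label{upper}
\rho(B_i^+)\le C\eps+C\eps\int(|v-y_i|+\eps)^{-1/2}\,d\sigma(v).
\end{equation}
Put $r_i=\operatorname{dist}(y_i,V)+\eps$, and let the constant $R$ bound
$|v-y_i|+\eps$ for all $v\in V$ and all boxes meeting $h(\Lambda)$. The set where
$2^jr_i\le|v-y_i|+\eps<2^{j+1}r_i$ has $\sigma$-mass at most $C(2^jr_i)^s$. The
integral is therefore at most $C\sum_j(2^jr_i)^{s-1/2}$, summed over $j\ge0$ with
$2^jr_i\le R$. With Theorem~\ref{thm1}, this yields
\begin{equation}\label{phi}
\eps^sk_i\le C\,\frac{\rho(B_i^+)}{\eps}\le C\times
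\begin{cases}
r_i^{\,s-1/2},& s<1/2,\\
\ln(2R/r_i),& s=1/2,\\
1,& s>1/2.
\end{cases}
\end{equation}
The set $V$ is covered by $Cu^{-s}$ intervals of length $u$. Hence
\begin{equation}\label{count}
\#\{i:r_i\le u\}\le Cu^{1-s}/\eps .
\end{equation}
Since $r_i\ge\eps$, Eqs.~(\ref{phi}) and~(\ref{count}) give the upper bounds on
$k_c$ and, once $N\asymp\eps^{-1}$ is known, on $\Pc$. We also have $N\le C/\eps$
because $h$ is bounded, and $\sum_ik_i\le C\eps^{-D}$ by Eq.~(\ref{sandwich}).

\emph{Step 4: lower bounds.}
Now let $V$ and $\sigma$ belong to the chart of Step 2 alone. Take
$\eps\le u\le u_0/8$ and $v_0\in V$, and consider a box with
$y_i\in[v_0-3u,v_0-2u]$. By Theorem~\ref{thm1} and Eq.~(\ref{abel}),
\begin{equation}\label{lower}
\eps^sk_i\ge c\,\frac{\rho_U(B_i^-)}{\eps}\ge
c\int_{v\ge y_i+\eps}(v-y_i)^{-1/2}\,d\sigma(v).
\end{equation}
The values with $|v-v_0|\le u$ have mass at least $cu^s$ and satisfy
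$u\le v-y_i\le4u$. So the last integral is at least $cu^{s-1/2}$. Let $v_0$ run
over a maximal $2u$-separated subset of $V$. This produces at least $cu^{-s}$
disjoint intervals, each containing at least $u/(2\eps)$ box centers. Therefore
\begin{equation}\label{many}
\#\{i:k_i\ge c\,\eps^{-s}u^{s-1/2}\}\ge c\,u^{1-s}/\eps .
\end{equation}
A fixed $u$ gives $N\asymp\eps^{-1}$ and $\av{k}\asymp\eps^{-s}$, and completes (c).
For $s<1/2$, taking $u=\eps$ gives $k_c\ge c\eps^{-1/2}$. Taking
$u=\min\{u_0/8,(c/\kappa)^{1/(1/2-s)}\}$ gives the lower bound in
Eq.~(\ref{main}). This proves (a).

For $s=1/2$, put $G(v_0)=\int_{v\ge v_0}(v-v_0+3u)^{-1/2}d\sigma(v)$. By symmetry and
regularity, for small $u$,
\[
\int G\,d\sigma\ge\frac12\iint\frac{d\sigma(v)\,d\sigma(v_0)}{(|v-v_0|+3u)^{1/2}}
\ge c\int_u^{\operatorname{diam}V}\frac{t^{1/2}\,dt}{(t+3u)^{3/2}}\ge c\ln\frac1u .
\]
So $G(v_0)\ge c\ln(1/u)$ for some $v_0\in V$. For this $v_0$, the integral in
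Eq.~(\ref{lower}) is at least $G(v_0)$. A fraction at least $cu$ of the nodes thus
has $k_i\ge c\eps^{-1/2}\ln(1/u)$. The choices $u=\eps$ and $u=e^{-C\kappa}$ prove (b).

\emph{Step 5: genericity.}
Admissibility on a closed chart is an open condition, by compactness. Finitely
many charts cover $\Lambda$, so it suffices to achieve it on one chart by an
arbitrarily small perturbation, extended outside by a cut-off function.

First add $a_1x+a_2w$ to $h$. The gradient vanishes somewhere on the chart only
if $(a_1,a_2)$ lies in the image of the chart under $-\nabla h$. This is a
Lipschitz image of a set of dimension $D<2$, so it has zero area.

Next add $b_1x+b_2x^2/2$, small enough to keep the gradient nonzero. A degenerate
critical point occurs on a leaf only if
\begin{equation}\label{bad}
(b_1,b_2)=\bigl(xH_\xi''(x)-H_\xi'(x),\,-H_\xi''(x)\bigr)
\end{equation}
for some $(x,\xi)$. The difference $g_\xi-g_{\xi'}$ is at most $C|\xi-\xi'|$ in the
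$C^0$ norm and is bounded in every $C^r$ norm. By interpolation, its $C^2$ norm is
at most $C|\xi-\xi'|^\beta$ with $\beta=1-2/r$. Choose $r$ so that $\beta>s$. The
right side of Eq.~(\ref{bad}) is Lipschitz in $x$ and $\beta$-H\"older in $\xi$. Its
range is thus covered by $Ct^{-1-s/\beta}$ discs of radius $Ct$, whose total area
$Ct^{1-s/\beta}$ tends to zero with $t$. Almost every small $(b_1,b_2)$ therefore
works.
\end{proof}

\subsection{The exponent relation}

Let $s<1/2$. Steps 3 and 4 bound $\rho(B_i^\pm)$, so $\rho(B_i)/\eps$ has the same
tail and cut-off as $\eps^sk_i$. For $q>1$ this gives
$\sum_i\rho(B_i)^q\asymp\eps^{q-1}\int_1^{\eps^{s-1/2}}\kappa^{q-\gamma}d\kappa$, and so
\begin{equation}\label{Dq}
D_q(\rho)=\min\left\{1,\ \frac{q(s+1/2)-s}{q-1}\right\},\qquad D_\infty(\rho)=s+\frac12 .
\end{equation}
The two branches meet at $q=\gamma-1$. At $s=0$ this is the known transition in the
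spectrum of the logistic map \cite{ott}. By Eqs.~(\ref{phi}), (\ref{count})
and~(\ref{many}), the number of nodes with degree of order $k_c$ is
$\asymp\eps^{-f_\infty}$, where $f_\infty=s$. Since $D_0=1$, Eq.~(\ref{main}) can be
written as
\begin{equation}\label{corrected}
\gamma-1=\frac{D_0-f_\infty}{D_0-D_\infty(\rho)} .
\end{equation}

This differs from Eq.~(\ref{bbp}) in two ways. The geometric measure replaces
the natural one, and the numerator contains the dimension of the set of largest
hubs. The usual estimate $\Pc(k_c)\sim1/N$, on which Eq.~(\ref{bbp}) rests, amounts
to $f_\infty=0$. Here $k_c\asymp N^{1/2}$ and $k_c/\av{k}\asymp N^{1/2-s}$, and neither
is of order $N^{1/(\gamma-1)}$. No choice of $\delta$ restores Eq.~(\ref{bbp}).

\section{Examples and published experiments}\label{examples}

\subsection{The baker's map}

For $0<\eta\le1/2$ and $1/2\le\omega<1$, consider the generalized baker's map
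\cite{farmer}
\begin{equation}
T(x,w)=\begin{cases}
\bigl(x/\omega,\ \eta w\bigr),& x<\omega,\\[2pt]
\bigl((x-\omega)/(1-\omega),\ 1-\eta+\eta w\bigr),& x\ge\omega.
\end{cases}
\end{equation}
Its attractor is $[0,1]\times K$, where $K$ is self-similar with dimension
$s=\ln2/\ln(1/\eta)$. Typical orbits are distributed as Lebesgue measure times the
Bernoulli measure with weights $\omega$ and $1-\omega$. The largest Bernoulli mass of
an interval of length $u$ is $\asymp u^\alpha$, with $\alpha=\ln\omega/\ln\eta$. As
$\omega$ varies, $\alpha$ takes every value in $(0,s]$.

First take $\eta=1/2$ and $\omega>1/2$, and observe the whole state. Then $D_0=d=2$
and $D_\infty=1+\alpha<2$, so the signal is multifractal and has full dimension. By
Theorem~\ref{thm2}(a) its degrees are bounded. This disproves the conjecture of
Ref.~\cite{bbp}.

Now take $\eta<1/2$ and $h=w-(x-1/2)^2$. The leaves are horizontal segments, and
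they all fold at $x=1/2$, with $v(\xi)=\xi$. The map changes $m$ by a constant
factor on each of its two pieces. At $x=\omega/2$ we have
$\partial_xh_0=1-\omega\ne0$, $\partial_xh_1=0$ and $\partial_wh_1=\eta\ne0$, which provides
the faithful set of Step 2. Steps 1, 3 and 4 apply unchanged, so the degree
laws of Theorem~\ref{thm3} hold for every $s\in(0,1)$ and every $\omega$.

The natural measure of this signal does depend on $\omega$. If $\alpha<1/2$, the
dyadic sum of Step 3, with the Bernoulli measure in place of $\sigma$, gives
$p_i\le C\eps^{1/2+\alpha}$. A rectangle of sides $\sqrt\eps$ and $\eps$ around
$(1/2,0)$ has mass $\asymp\eps^{1/2+\alpha}$, and its image meets a bounded number of
boxes. Hence $D_0=1$ and $D_\infty=1/2+\alpha$. This has three consequences.

(i) For $s<1/2$, changing $\omega$ moves $D_\infty$ over the whole interval
$(1/2,\,1/2+s]$ while $\gamma$ stays fixed.

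(ii) For $s<1/2$ and $\omega=1/2$, the natural measure is comparable to $\rho$. Then
$p_i/\eps$ and $\eps^sk_i$ have the same tail exponent, which leaves only $\delta=1$.
Equation~(\ref{bbp}) predicts $\gamma-1=1/(1/2-s)$, and the true value is smaller by
the factor $1-s$.

(iii) For $s>1/2$ and $\alpha<1/2$, we have $D_\infty<D_0=d=1$ but $k_c\asymp\av{k}$. The
conjecture therefore fails for scalar signals too.

\subsection{The logistic, Duffing and H\'enon maps}

We report no simulations of our own. The measured values below are those of
Ref.~\cite{bbp}.

For the logistic map, Theorem~\ref{thm2}(b) gives $\gamma=3$ whenever the attractor
is a finite union of intervals containing the turning point. The measured value
is $3.14(1)$.

The Duffing map and the H\'enon map $T(x,w)=(1-ax^2+w,\,bx)$ are diffeomorphisms of
the plane. When both coordinates are recorded, Theorem~\ref{thm2}(a) shows that
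their degrees are bounded uniformly in $\eps$. The exponential tails fitted in
Ref.~\cite{bbp} must therefore end at a fixed degree, and the cut-off
$k_c\sim\ln(1/\eps)$ predicted there cannot hold asymptotically.

Finally, consider the H\'enon signal $h=x$. The attractor is not uniformly
hyperbolic, so Theorem~\ref{thm3} does not apply, but two statements can be proved
directly. Assume only Eq.~(\ref{dense}) and that $\Lambda$ contains a $C^2$ arc that
has a vertical tangent and is not a vertical segment. Then $N\asymp\eps^{-1}$.

First, $\Phi(x,w)=(x,\,1-ax^2+w)$ is a diffeomorphism of the plane, and the
transitions are the grid squares met by $\Phi(S)$. Their number is thus comparable
to the number $N_\Lambda(\eps)$ of squares needed to cover $\Lambda$. Hence
\begin{equation}
\av{k}\asymp\eps N_\Lambda(\eps),
\end{equation}
which grows as $N^{D-1+o(1)}$ if $\Lambda$ has box dimension $D$.

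Second, near the vertical tangent there is a subarc on which $w$ ranges over a
length $\asymp\sqrt\eps$ while $x$ varies by at most $\eps$. We have
$\Phi(T^{-1}(x,w))=(w/b,\,x)$. By Eq.~(\ref{dense}), at least $c\eps^{-1/2}$ distinct
transitions therefore end in a set of at most three nodes, and
\begin{equation}
k_c\ge cN^{1/2}.
\end{equation}

These two statements account for the observed growth of the mean degree and
exclude the predicted cut-off exponent $0.25(3)$. The measured exponent, $0.54(1)$,
is close to $1/2$. For the tail, inserting the measured $D=1.24(1)$ into
Eq.~(\ref{main}) gives $\gamma\approx3.9$, below the fitted $4.48(1)$. This last
comparison is an extrapolation beyond our hypotheses. Moreover, the scaling
range $\eps^{s-1/2}$ is only about $36$ for $10^6$ boxes.

\section{Discussion}\label{discussion}

We have shown that the degrees of a well-sampled transition network are governed
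by the geometric measure of the signal. For a completely observed smooth map,
hubs come from the zeros of the Jacobian. For a scalar observation of a
hyperbolic attractor on a surface, folds are unavoidable, and they produce a
scale-free network exactly when $D<3/2$. The exponent is then the same for all
admissible observables. Inverting Eq.~(\ref{main}) gives
$D=(3\gamma-7)/(2\gamma-4)$, so the degree tail of one scalar series determines the
dimension of the attractor.

Several questions remain open. Our estimates fix exponents but not amplitudes.
We have not proved Eq.~(\ref{main}) for the H\'enon attractor, whose own folds may
change the tail, and we have not treated scalar observations of attractors in
three or more dimensions. Finally, when the series is too short for
Eq.~(\ref{dense}), rarely visited regions lose their links and the natural
measure can affect the degrees. That regime calls for a separate analysis.

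\end{document}
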